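\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\widehat{\mathbb Q}}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Assume}[theorem]{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Invariance principle for Gibbs measures on path spaces: singular interactions, the optimal memory condition and the Nelson model without cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
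We study Brownian increments weighted by a pair interaction $H(t-s,\omega(t)-\omega(s))$. At every coupling we construct the infinite volume limit and prove a functional central limit theorem with non-degenerate covariance, in two situations. In the first, $H$ has arbitrary sign, may have Kato class singularities in space, and needs only a finite first moment in time. In the second, $H$ is attractive and the moment condition concerns only its oscillation on the diffusive scale. This covers the three-dimensional massless Nelson model with neither infrared nor ultraviolet cutoff. The moment condition is optimal: for locally bounded $g$, the theorem holds for all $H$ with $|H(t,x)|\le g(t)$ if and only if $\int_0^\infty t\,g(t)\,\d t<\infty$.
\end{abstract}

\section{Introduction and motivation}

\subsection{Gibbs measures on Brownian increments}
Let $\P$ be two-sided Wiener measure on paths $\omega:\R\to\R^d$, with expectation $\E$. Put $X_{s,t}=\omega(t)-\omega(s)$, and let $\cF_I$ be generated by the increments inside an interval $I$. Let $H:(0,\infty)\times\R^d\to\R$ be Borel measurable and even in $x$. For bounded $I$ and a coupling $\alpha>0$ we consider
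\begin{equation}\label{Q}
\d\Q_{\alpha,I}=\frac{\e^{\alpha\mathscr H_I}}{Z_{\alpha,I}}\,\d\P,\qquad
\mathscr H_I=\iint_{s,t\in I,\ s<t}H(t-s,X_{s,t})\,\d s\,\d t .
\end{equation}
The question is whether the path is still diffusive on large scales.

Mukherjee \cite{M22} obtained a central limit theorem for $X_{0,T}/\sqrt T$, at all couplings and for radial $H$, under either of two hypotheses. One is $|H(t,x)|\le C(1+t)^{-2-\eps}$. The other allows certain singularities in $x$ but requires compact support in $t$. He left open interactions that are both singular and of long range, and suggested that his decay rate is sharp. Betz and Polzer \cite{BP22} proved a functional central limit theorem for non-negative, quasi-concave $H$ whose partition functions satisfy a growth condition.

We treat singularities and long memory together, with no condition on sign, shape or coupling, and we determine exactly how much decay is needed. For attractive interactions we also go beyond that threshold.

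\subsection{Quantum mechanical background}
Integrating out a scalar Bose field with dispersion $\varpi$ and form factor $\widehat\varrho$, coupled linearly to a particle, gives \eqref{Q} with
\begin{equation}\label{field}
H(t,x)=\int_{\R^d}\frac{|\widehat\varrho(k)|^2}{2\varpi(k)}\,\e^{-\varpi(k)t}\cos(k\cdot x)\,\d k .
\end{equation}
In $d=3$ the two standard examples are, up to constants, the Fr\"ohlich polaron $\e^{-t}/|x|$ and the massless Nelson model \cite{N64},
\begin{equation}\label{nelson}
H(t,x)=\frac1{t^2+|x|^2}.
\end{equation}
The inverse diffusion constant is the probabilistic version of the effective mass \cite{S87,DS20,P26}. The interaction \eqref{nelson} has two difficulties. The integral $\mathscr H_I$ diverges on the diagonal (the ultraviolet problem), and $\sup_xH(t,x)=t^{-2}$ has no first moment (the infrared problem). Even with an ultraviolet cutoff, the second difficulty excludes it from the central limit theorems of \cite{BS05,G06,M22,BP22}.

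\section{Main results}

\subsection{The invariance principle and its sharpness}
To allow a divergence on the diagonal, we define $\Q_{\alpha,I}$ as the total variation limit, as $\delta\downarrow0$, of the measures \eqref{Q} for $H\1_{\{t>\delta\}}$. Under our assumptions the limit exists, and it equals \eqref{Q} whenever $\mathscr H_I$ converges absolutely (Section \ref{sec:diag}). Adding to $H$ a function of $t$ that is locally bounded on $(0,\infty)$ does not change it. Put
\[
\kappa_r(u)=\sup_{x\in\R^d}\E\int_0^r|H(u+t,x+X_{0,t})|\,\d t,\qquad
\|H\|=\int_0^\infty(u^{-1/2}+u)\,\kappa_1(u)\,\d u .
\]

\begin{Assume}\label{A}
$\|H\|<\infty$, and $\kappa_r(u)\to0$ as $r\downarrow0$ for almost every $u>0$.
\end{Assume}

In $d=1$ we also allow a term $\rho(t)\delta_0(x)$ here. Time integrals of $\delta_0$ are then read as integrals against local time, and the proofs are unchanged.

\begin{Assume}\label{B}
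$H(t,x)=c(t)+H_1(t,x)-\Phi(t,x)$, where $c$ and $H(\cdot,0)$ are locally bounded on $(0,\infty)$, $H_1$ satisfies Assumption \ref{A}, and for some $m\ge0$
\[
0\le\Phi(t,x)\le\gamma(t)\Big(1+\frac{|x|^2}t\Big)^m,\qquad\int_0^\infty(1+t)\gamma(t)\,\d t<\infty .
\]
Moreover $H$ is attractive: either $H(t,\cdot)$ is quasi-concave for all $t$, or $\e^{bH(t,\cdot)}$ is continuous and positive definite for all $b,t>0$.
\end{Assume}

\begin{theorem}\label{main}
Suppose that Assumption \ref{A} or Assumption \ref{B} holds, and let $\alpha>0$.
\begin{enumerate}
\item[(i)] As $I\uparrow\R$, the measures $\Q_{\alpha,I}$ converge to a shift invariant probability measure $\Q_\alpha$, in total variation on $\cF_J$ for each bounded $J$. In the same sense $\Q_{\alpha,[0,S]}$ converges to a measure $\Q^+_\alpha$ on $\cF_{[0,\infty)}$ as $S\to\infty$.
\item[(ii)] There is a strictly positive definite matrix $\Sigma=\Sigma(\alpha)$ such that, with $B$ a standard Brownian motion,
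\[
\big(T^{-1/2}X_{0,tT}\big)_{0\le t\le1}\ \Rightarrow\ \big(\Sigma^{1/2}B_t\big)_{0\le t\le1}\qquad\text{in }C([0,1];\R^d)\text{ as }T\to\infty,
\]
and the covariance of $T^{-1/2}X_{0,T}$ tends to $\Sigma$. This holds under $\Q_\alpha$, under $\Q_\alpha^+$, and under $\Q_{\alpha,I_T}$ for any bounded intervals $I_T\supset[0,T]$. If $H$ is radial in $x$, then $\Sigma=\sigma^2(\alpha)\mathbf I$ with $\sigma^2(\alpha)>0$.
\end{enumerate}
\end{theorem}

The next theorem shows that neither moment condition can be weakened.

\begin{theorem}\label{sharp}
Let $g:[0,\infty)\to[0,\infty)$ be measurable and locally bounded. Let $\mu\ne0$ be a measure on $(0,\infty)$ with $\int(1\wedge u)\,\mu(\d u)<\infty$, and put
\[
H(t,x)=-g(t)\int\big(1-\e^{-u|x|^2/(2t)}\big)\,\mu(\d u).
\]
Let $\alpha>0$. If $\int_0^\infty tg(t)\,\d t<\infty$, the conclusions of Theorem \ref{main} hold. If $\int_0^\infty tg(t)\,\d t=\infty$, then $T^{-1}\Q_{\alpha,[0,T]}[\,|X_{0,T}|^2]\to0$.
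\end{theorem}

\begin{remark}[\bf The exact memory condition]
If $|H(t,x)|\le g(t)$, then $\kappa_r(u)\le\int_u^{u+r}g$. So Assumption \ref{A} holds when $g$ is locally bounded and $\int tg<\infty$. On the other hand, $\mu=\delta_1$ in Theorem \ref{sharp} gives an interaction with $|H|\le g$. Hence, for each fixed $\alpha>0$, \emph{a non-degenerate central limit theorem on the scale $\sqrt T$ holds for all $H$ with $|H|\le g$ if and only if $\int_0^\infty tg(t)\,\d t<\infty$.} For example, the decay $t^{-2}(\log t)^{-p}$ is sufficient exactly when $p>1$.
\end{remark}

\subsection{Applications to quantum mechanical and polymer models}

\subsubsection{Singular interactions with long memory}\label{sec:kato}
A potential $V$ is of Kato class if $\sup_x\E\int_0^r|V(x+X_{0,t})|\,\d t\to0$ as $r\to0$. Examples are bounded functions, $|x|^{-p}$ for $0<p<\min(2,d)$, and $\delta_0$ in $d=1$. Assumption \ref{A} holds if
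\[
|H(t,x)|\le\rho(t)|V(x)|,\qquad V\text{ Kato},\quad\rho\text{ non-increasing},\quad\int_0^\infty(t^{-1/2}+t)\rho(t)\,\d t<\infty,
\]
because $\kappa_r(u)\le\rho(u)\sup_x\E\int_0^r|V(x+X_{0,t})|\,\d t$. This contains both hypotheses of \cite{M22}, and it extends the range $p<2/(d-2)$ found there to $p<2$. It also contains the Fr\"ohlich polaron, the repulsive interaction $-\e^{-t}/|x|$ left open in \cite{BP22}, and $\pm(1+t)^{-2-\eps}/|x|$.

\subsubsection{The Nelson model}
The interaction \eqref{nelson} in $d=3$ is quasi-concave. It satisfies Assumption \ref{B} with $c(t)=t^{-2}\1_{\{t>1\}}$ and
\[
H_1=H\1_{\{t\le1\}}\le t^{-1/4}|x|^{-7/4}\1_{\{t\le1\}},\qquad
\Phi=(t^{-2}-H)\1_{\{t>1\}}\le t^{-3}\,\frac{|x|^2}t\,\1_{\{t>1\}} .
\]
Thus \emph{the path of the massless Nelson model without cutoffs converges to a non-degenerate Brownian motion at every coupling}. By Lemma \ref{diag}, removing the customary regularization $H(t+\delta,x)$ leads to the same finite volume measures.

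For \eqref{field} take $H_1=0$ and $\Phi=H(t,0)-H(t,x)$. Since $1-\cos(k\cdot x)\le2(1\wedge|k|^2t)(1+|x|^2/t)$, Assumption \ref{B} holds as soon as
\[
\int\frac{|\widehat\varrho|^2}{\varpi}\Big(1+\min\big(\varpi^{-2},|k|^2\varpi^{-3}\big)\Big)\d k<\infty .
\]
This removes the infrared condition $\int|\widehat\varrho|^2\varpi^{-3}\,\d k<\infty$ of \cite{BS05} for massless fields in $d=3$.

\subsubsection{Confining interactions}
Let $H=-|x|^\beta/(1+t^\xi)$ with $0<\beta<2$ and $\xi>0$. Theorem \ref{sharp} applies with $g=t^{\beta/2}/(1+t^\xi)$ and $\mu(\d u)\propto u^{-1-\beta/2}\,\d u$. So the path is diffusive if and only if $\xi>2+\beta/2$. Betz, Schmidt and Sellke \cite{BSS25} proved quantitative subdiffusive bounds for $\xi<2+\beta/2$. We add the invariance principle above this value and subdiffusivity at it.

\subsection{Earlier approaches and the idea of the proof}

\noindent{\bf Earlier approaches.}
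Betz and Spohn \cite{BS05} apply Kipnis--Varadhan theory to infrared regular interactions of the form \eqref{field}. Gubinelli \cite{G06} regards pieces of the path as spins. For the Nelson model with ultraviolet cutoff he obtains uniqueness at small coupling and a linear lower bound on the mean square displacement, but no central limit theorem. Mukherjee and Varadhan \cite{MV20} represent the polaron measure as a mixture of Gaussian measures and use renewal theory.

Betz and Polzer \cite{BP22} extend the last method to non-negative quasi-concave $H$ with $\limsup_T Z_{\alpha,[0,2T]}/Z_{\alpha,[0,T]}^2<\infty$. They verify this condition for bounded interactions with a first moment, for the Fr\"ohlich polaron by spectral theory, and for a class of exponentially decaying singular interactions at small coupling. They conjecture that quasi-concavity is unnecessary. Assumption \ref{A} covers these three classes at all couplings and without quasi-concavity. We do not settle their conjecture for arbitrary $H$, and we do not address the identification of $\sigma^{-2}$ with the spectral effective mass.

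\medskip\noindent{\bf Idea of the proof.}
From \cite{M22} we take the idea of cutting the path into blocks, keeping only interactions between neighbouring blocks, and studying the resulting transfer operator. We add two ingredients.

The first is a moment bound on the interaction between two unit time intervals, uniform in the volume. It follows from an inequality of the form $M\le C\sqrt M$, and it gives a spectral gap that is uniform in the block length $R$.

The second controls the variance as $R$ grows, which a gap alone does not do. Doubling $R$ changes the variance per unit time by an amount governed by the first moment of the interaction at lags between $R$ and $4R$. These amounts are summable over dyadic $R$, and the recursion shows that the limit is neither infinite nor zero. It is similar in spirit to Ibragimov's argument for $\rho$-mixing sequences \cite{I75}.

\medskip\noindent{\bf Organization of the article.}
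Section \ref{sec:chain} states the moment bound and studies the transfer operators. Section \ref{sec:proofs} proves both theorems. Section \ref{sec:energy} proves the moment bound.

\section{Markov chains on blocks of increments and their spectral properties}\label{sec:chain}

We absorb $\alpha$ into $H$ and drop it from the notation. We also discard $c(t)$, and under Assumption \ref{A} we put $H_1=H$, $\Phi=0$. Unless stated otherwise, constants $C,c>0$ depend only on $H$.

\subsection{The energy bound}
Split a bounded interval $I$ into the cells $C_i=[i,i+1]\cap I$, $i\in\mathbb Z$. For $i<j$ let
\[
U_{ij}=\int_{C_i}\d s\int_{C_j}\d t\,H(t-s,X_{s,t}).
\]
Let $U_{ii}$ be the self-energy of $C_i$, constructed in Section \ref{sec:diag}. For an array $\chi=(\chi_{ij})_{i<j}$ with entries in $[0,8]$ define the probability measure
\[
Q^\chi_I\ \propto\ \exp\Big\{\sum_iU_{ii}+\sum_{i<j}\chi_{ij}U_{ij}\Big\}\,\P .
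\]
The choice $\chi\equiv1$ gives $\Q_I$. In a fixed volume, all $U_{ij}$ and $\e^{U_{ij}}$ belong to every $L^p(\P)$, $p<\infty$ (Section \ref{sec:diag}).

\begin{prop}\label{energy}
Under Assumption \ref{A} or \ref{B} there are $w_n\ge0$ with $G:=\sum_{n\ge1}nw_n<\infty$ such that, for all $I$, $\chi$ and $i<j$,
\[
\|U_{ij}\|_{L^8(Q_I^\chi)}\le w_{j-i},\qquad\|\e^{U_{ii}}\|_{L^2(\P)}\le C\,\E\,\e^{U_{ii}} .
\]
\end{prop}

The proof is postponed to Section \ref{sec:energy}. For a set $\cA$ of pairs $i<j$, write $U_\cA=\sum_\cA U_{ij}$ and call $w(\cA)=\sum_\cA w_{j-i}$ its weight. The pairs crossing a given integer $n$, that is with $i<n\le j$, have weight at most $G$. The pairs jumping over a given block of $R$ cells have weight at most
\[
\tau(R):=\sum_{n>R}nw_n,\qquad\text{and }\tau(R)\to0\text{ as }R\to\infty .
\]

\begin{lemma}\label{compare}
Let $\chi=0$ on $\cA$, $\chi'=\chi+\1_\cA$ and $w=w(\cA)$. Then, with norms taken under $Q^\chi_I$,
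\[
\|U_\cA\|_8\le w,\qquad\|\e^{U_\cA}\|_8\le\e^w,\qquad\|\d Q_I^{\chi'}/\d Q_I^\chi\|_8\le\e^{2w},\qquad\|Q_I^{\chi'}-Q_I^\chi\|_{\rm TV}\le w .
\]
\end{lemma}
\begin{proof}
For $0\le u\le8$ let $Q_u=Q_I^{\chi+u\1_\cA}$. Proposition \ref{energy} gives $\|U_\cA\|_{L^8(Q_u)}\le w$. The derivative of $\log Q_0[\e^{uU_\cA}]$ is $Q_u[U_\cA]$, so $|\log Q_0[\e^{uU_\cA}]|\le uw$. This proves the first three bounds. For an event $D$, the derivative of $Q_u(D)$ is $\mathrm{Cov}_{Q_u}(\1_D,U_\cA)$, which proves the last one.
\end{proof}

\subsection{A uniform spectral gap}
Let $(\mathcal E,\pi)$ be a probability space, $\langle f,f'\rangle=\int ff'\,\d\pi$, and $A\ge1$. Call a positive function $K$ on $\mathcal E$ or on $\mathcal E^2$ \emph{$A$-admissible} if
\[
\|K\|_4\le A\qquad\text{and}\qquad\|\log K\|_2\le A
\]
with respect to $\pi$ or $\pi^{\otimes2}$. By Jensen's inequality, $\langle f,f'\rangle\ge\e^{-2A}$ for $A$-admissible $f,f'$. A kernel $K$ acts on $L^2(\pi)$ by $Kf(\xi)=\int K(\xi,\xi')f(\xi')\pi(\d\xi')$. \emph{In this subsection all constants depend only on $A$.} The next proof is a two-norm contraction argument of Harris type, compare \cite{HM11}.

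\begin{lemma}\label{gap}
An $A$-admissible kernel $K$ has spectral radius $\lambda_0\in[\e^{-A},A]$. There are $C$-admissible $h,h^*$ with $Kh=\lambda_0h$, $K^*h^*=\lambda_0h^*$ and $\langle h^*,h\rangle=1$, and there is $\theta<1$, such that
\[
\|\lambda_0^{-n}K^n-\Pi\|\le C\theta^n,\qquad\text{where }\Pi f=\langle h^*,f\rangle h .
\]
\end{lemma}
\begin{proof}
{\bf Step 1.} The Hilbert--Schmidt norm of $K$ is at most $A$, and $\langle1,K^n1\rangle\ge\e^{-nA}$ by Jensen's inequality. This bounds $\lambda_0$. The Krein--Rutman theorem gives non-negative eigenfunctions $h,h^*$ of $L^2$ norm one. Dividing $K$ by $\lambda_0$ and enlarging $A$, we may assume $\lambda_0=1$.

Let $\ell(\xi)=\|\log K(\xi,\cdot)\|_2$, so that $\|\ell\|_2\le A$. Jensen's inequality for the probability measure $f\pi/\|f\|_1$ gives
\begin{equation}\label{minor}
Kf\ge\|f\|_1\,\e^{-M\ell}\qquad\text{if }f\ge0\text{ and }0<\|f\|_2\le M\|f\|_1 .
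\end{equation}
Since $h(\xi)\le\|K(\xi,\cdot)\|_2$, we have $\|h\|_4\le A$. Then $1\le\|h\|_1^{1/3}\|h\|_4^{2/3}$ gives $\|h\|_1\ge A^{-2}$. By \eqref{minor}, $-C(1+\ell)\le\log h\le h$, so $h$ is $C$-admissible. The same holds for $h^*$. We rescale $h$ so that $\langle h^*,h\rangle=1$.

{\bf Step 2.} Put $|f|_*=\langle h^*,|f|\rangle$. Then $|Kf|_*\le|f|_*\le\|f\|_2$. Splitting $K$ at height $b$, and $\mathcal E$ according to whether $h^*<t$, gives
\[
\|Kf\|_2\le b\|f\|_1+A^2b^{-1}\|f\|_2,\qquad\|f\|_1\le\pi(h^*<t)^{1/2}\|f\|_2+t^{-1}|f|_* .
\]
Here $\pi(h^*<t)\le C/|\log t|$ for $t<1$. Taking $b=8A^2$ and then $t$ small, we obtain a constant $B$ with
\begin{equation}\label{LY}
\|Kf\|_2\le\tfrac14\|f\|_2+B|f|_* .
\end{equation}

{\bf Step 3.} Let $f\ne0$ be real with $\langle h^*,f\rangle=0$, a condition preserved by $K$. If $\|f\|_2\ge4B|f|_*$, then $\|Kf\|_2\le\frac12\|f\|_2$ by \eqref{LY}. Suppose instead that $\|f\|_2<4B|f|_*$. From
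\[
\tfrac12|f|_*=|f^\pm|_*\le\|h^*\|_4\|f^\pm\|_{4/3}\le A\|f^\pm\|_1^{1/2}\|f\|_2^{1/2}
\]
we get $\|f^\pm\|_1\ge c|f|_*$ and $\|f^\pm\|_2\le M\|f^\pm\|_1$ with a constant $M$. By \eqref{minor} and Jensen's inequality, for some $c'\in(0,1)$,
\[
|Kf|_*=|f|_*-2\langle h^*,\min(Kf^+,Kf^-)\rangle\le(1-c')|f|_* .
\]
Together with \eqref{LY}, this shows that in both cases $K$ contracts the norm $|f|_*+\frac{c'}{2B}\|f\|_2$ by a fixed factor $\theta<1$. This norm is equivalent to $\|f\|_2$, and the claim follows.
\end{proof}

For $A$-admissible $K$ and $f_\pm$, define a probability measure on $\mathcal E^N$ by
\begin{equation}\label{chain}
\nu_N\ \propto\ f_-(\xi_1)\prod_{m=1}^{N-1}K(\xi_m,\xi_{m+1})\,f_+(\xi_N)\prod_{m=1}^N\pi(\d\xi_m).
\end{equation}
Suppose that an involution $S$ of $\mathcal E$ preserves $\pi$ and that $K(S\xi,S\xi')=K(\xi,\xi')$. We say that a real function $Y$ has \emph{scale $a$} if $Y\circ S=-Y$ and $\int\e^{|Y|/a}\,\d\pi\le2$. The next lemma is a uniform version of Nagaev's method \cite{Na57}.

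\begin{lemma}\label{twist}
There are $c_0>0$, $N_0$ and $\theta<1$ with the following property. To each $Y$ of scale $a$ corresponds an even analytic function $L_Y$ on $\{|z|\le c_0/a\}$, not depending on $f_\pm$, such that:
\begin{enumerate}
\item[(a)] Split $\{1,\dots,N\}$ into consecutive groups $D_1,\dots,D_k$ of sizes $N_l\ge N_0$. For $Y_1,\dots,Y_k$ of scale $a$ and complex $|z_l|\le c_0/a$,
\[
\nu_N\Big[\exp\sum_lz_l\sum_{m\in D_l}Y_l(\xi_m)\Big]=\e^{\sum_lN_lL_{Y_l}(z_l)}\Big(1+O_k\Big(\sum_l(a|z_l|+\theta^{N_l})\Big)\Big).
\]
\item[(b)] $L_Y(z)=\frac12vz^2+O(a^4|z|^4)$, where $v=v(K,Y)\in[0,Ca^2]$.
\item[(c)] If $K'$ is another $A$-admissible $S$-invariant kernel, then $|v(K,Y)-v(K',Y)|\le Ca^2\|K-K'\|_4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma \ref{gap} bounds the resolvent of $K/\lambda_0$ uniformly on two fixed circles that separate $1$ from the rest of the spectrum. By the Riesz projection formula \cite[Chapters IV, VII]{K} there is $\delta_0>0$ such that each operator $M$ with $\|M-K\|\le\delta_0$ has a simple dominant eigenvalue $\lambda(M)$, with projection $\Pi(M)$. Both are analytic and uniformly Lipschitz in $M$. After increasing $\theta<1$ we also have $\|\lambda(M)^{-n}M^n-\Pi(M)\|\le C\theta^n$.

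Put $K_z(\xi,\xi')=K(\xi,\xi')\e^{zY(\xi')}$. For $|z|\le1/(8a)$ we have $\|\e^{zY}-1\|_4\le Ca|z|$, hence $\|K_z-K\|\le Ca|z|$. For small $c_0$ we can therefore define $L_Y(z)=\log(\lambda(K_z)/\lambda_0)$ on $|z|\le2c_0/a$, with $|L_Y(z)|\le Ca|z|$. It is even because $S$ conjugates $K_z$ to $K_{-z}$.

With the function $Y_l$ used in $K_{z_l}$, the left side of (a) equals
\[
\big\langle f_-\e^{z_1Y_1},K_{z_1}^{N_1-1}K_{z_2}^{N_2}\cdots K_{z_k}^{N_k}f_+\big\rangle\big/\langle f_-,K^{N-1}f_+\rangle .
\]
Inserting the estimates for the powers and using $\langle f_-,\Pi f_+\rangle\ge c$ gives (a). In particular, after decreasing $c_0$,
\begin{equation}\label{Llimit}
L_Y(z)=\lim_{N\to\infty}\frac1N\log\nu_N\big[\e^{z\sum_mY(\xi_m)}\big]\qquad\text{for real }|z|\le c_0/a .
\end{equation}
Taking $f_\pm=1$, symmetry and Jensen's inequality show that this limit is non-negative. Now (b) follows from Cauchy's estimates.

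If $\|K-K'\|_4>\delta_0/4$, then (c) follows from (b). Otherwise $\|K_z-K_z'\|\le2\|K-K'\|_4$ and, for small $c_0$, both operators lie within $\delta_0$ of $K$. The two functions $L_Y$ then differ by at most $C\|K-K'\|_4$ on the disc, and Cauchy's estimate gives (c).
\end{proof}

\subsection{Markov approximation of the path measure}
For $R\in\mathbb N$, a \emph{block} is the collection of increments over an interval $[n,n+R]$ with $n\in\mathbb Z$. Let $\pi_R$ be the law of the block $[0,R]$ under $\Q_{[0,R]}$. Let $k_R(\xi,\xi')$ be the sum of the $U_{ij}$ between two consecutive blocks $\xi,\xi'$, and put $K_R=\e^{k_R}$. By Lemma \ref{compare}, $K_R$ is $A$-admissible with respect to $\pi_R$ for
\[
A=2G+\e^{2G},
\]
uniformly in $R$. Both $\pi_R$ and $K_R$ are invariant under $S\xi=-\xi$.

\begin{lemma}\label{markov}
Let $J\subset I$ consist of $N$ consecutive blocks of length $R$. Their joint law under $\Q_I$ is within total variation distance $N\tau(R)$ of a measure \eqref{chain} with $\pi=\pi_R$, $K=K_R$ and $A$-admissible $f_\pm$. If $I$ and $J$ have the same left (right) endpoint, then $f_-=1$ ($f_+=1$). If $I=J$, then $\|\d\Q_J/\d\nu_N\|_{L^2(\nu_N)}\le\e^{2N\tau(R)}$.
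\end{lemma}
\begin{proof}
Remove all pairs that jump over one of the $N$ blocks. Their weight is at most $N\tau(R)$, so Lemma \ref{compare} gives both error bounds. Let $I_-$ and $I_+$ be the parts of $I$ to the left and right of $J$. Now $I_-$ interacts only with the first block, through a set $\cA$ of weight at most $G$. Integrating it out produces the factor $f_-=\int\e^{U_\cA}\,\d\Q_{I_-}$. This is $A$-admissible by Lemma \ref{compare} and the inequalities $-\int|U_\cA|\,\d\Q_{I_-}\le\log f_-\le f_-$. The same applies to $I_+$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{sharp}}\label{sec:proofs}

\subsection{The infinite volume limit}
Let $F$ be $\cF_{[-R,R]}$-measurable with $|F|\le1$. Apply Lemma \ref{markov} with $J=[-NR,NR]$. By Lemma \ref{gap}, $\nu_{2N}[F]$ is within $C\theta^N$ of
\[
\lambda_0^{-1}\iint h^*(\xi)K_R(\xi,\xi')F(\xi,\xi')h(\xi')\,\pi_R(\d\xi)\pi_R(\d\xi'),
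\]
which does not depend on $f_\pm$. Hence for all $I,I'\supset J$,
\[
|\Q_I[F]-\Q_{I'}[F]|\le C\big(\theta^N+N\tau(R)\big).
\]
Choosing first $N$ and then $R$ large, we see that $(\Q_I)$ is Cauchy in total variation on every bounded window. The limits are consistent, so they define a measure $\Q$. It is shift invariant because $\Q_{I+s}$ is the shift of $\Q_I$. For $I=[0,S]$ use $J=[0,NR]$, $f_-=1$ and functions $F$ of the first block. This proves Theorem \ref{main}(i).

\subsection{The variance across scales}
Fix a unit vector $\mathbf n$ and let $Y_R=\mathbf n\cdot X_{0,R}$, a function of one block. Let $a_R$ be its smallest scale under $\pi_R$. Then $0<a_R<\infty$, since $\pi_R$ has an $L^2$ density with respect to Wiener measure. Put $v_R=v(K_R,Y_R)$ and
\[
x_k=2^{-k}a_{2^k}^2,\qquad s_k=2^{-k}v_{2^k}.
\]

\begin{prop}\label{variance}
The sequence $(x_k)$ is bounded, and $s_k$ converges to a limit $s(\mathbf n)\in(0,\infty)$.
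\end{prop}
\begin{proof}
In Steps 2 and 3, $\nu_N$ denotes the chain \eqref{chain} for $K_R$ with $f_\pm=1$.

{\bf Step 1: doubling the block length.} Put $\eps_R=\sum_{R<n<4R}nw_n$, so that $\sum_k\eps_{2^k}\le2G$. We claim that
\begin{equation}\label{double}
|v_{2R}-2v_R|\le C\eps_Ra_R^2 .
\end{equation}
Work on pairs of blocks, with reference measure $\pi_R^{\otimes2}$. The function $Y=Y_R(\xi_1)+Y_R(\xi_2)$ has scale $2a_R$. Consider the kernels
\[
K'(\xi_1,\xi_2;\xi_3,\xi_4)=K_R(\xi_2,\xi_3)K_R(\xi_3,\xi_4),\qquad K''=K'\e^{\Delta},
\]
where $\Delta$ is the sum of the $U_{ij}$ between the blocks $(1,3)$, $(1,4)$ and $(2,4)$. By Lemma \ref{compare}, both are $A$-admissible, with $L^8$ norm at most $\e^{2G}$. The pairs in $\Delta$ have $R<j-i<4R$, with at most $2R$ choices of $i$ for each value of $j-i$. Hence
\[
\|K''-K'\|_4\le\|\Delta\|_8\big(\|K'\|_8+\|K''\|_8\big)\le C\eps_R .
\]
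Take $f_-=K_R(\xi_1,\xi_2)$ and $f_+=1$. The chain for $K'$ is then the chain for $K_R$ with $2N$ blocks, and the chain for $K''$ is the chain for $K_{2R}$ with $N$ blocks. By \eqref{Llimit}, $v(K',Y)=2v_R$ and $v(K'',Y)=v_{2R}$. Lemma \ref{twist}(c) gives \eqref{double}.

{\bf Step 2: an upper bound on the scale.} We claim that there is $C_1$ such that
\begin{equation}\label{upper}
a_{NR}^2\le C_1\big(Nv_R+\sqrt N\,a_R^2\big)\qquad\text{if }N\ge N_0\text{ and }N\tau(R)\le1 .
\end{equation}
Take $z=c_0/(\sqrt{Nv_R}+N^{1/4}a_R)$. Lemma \ref{twist}(a),(b) give $\nu_N[\e^{\pm zY_{NR}}]\le C$. By Lemma \ref{markov} and the Cauchy--Schwarz inequality, $\pi_{NR}[\e^{z|Y_{NR}|/2}]\le C$. Jensen's inequality then gives $a_{NR}\le C/z$, which is \eqref{upper}.

{\bf Step 3: a crude lower bound.} Let $q_R>0$ be the largest number with $\pi_R(|Y_R|\ge q_R)\ge\frac12$. By Markov's inequality, $q_R\le a_R\log4$. We claim that there are $c_1>0$ and $N_1$ such that
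\begin{equation}\label{lower}
q_{NR}\ge c_1\sqrt N\,q_R\qquad\text{if }N\ge N_1\text{ and }N\tau(R)\le\tfrac18 .
\end{equation}
Under $\nu_N$, condition on all blocks except the $\xi_m$ with $m<N$ even. These become independent, with laws proportional to $\e^{D_m}\pi_R$, where $D_m=k_R(\xi_{m-1},\cdot)+k_R(\cdot,\xi_{m+1})$. Call $m$ \emph{good} if
\[
B_m:=\int\big(|D_m|+\e^{D_m}\big)\,\d\pi_R\le M .
\]
Let $\nu'$ be obtained from $\nu_N$ by removing the pairs between block $m$ and its two neighbours. Under $\nu'$ this block has law $\pi_R$ and is independent of the others. Lemma \ref{compare} gives $\nu'[B_m]\le2G+\e^{2G}$ and $\|\d\nu_N/\d\nu'\|_2\le\e^{4G}$. So $\nu_N(B_m>M)\le CM^{-1/2}$, and we fix $M$ so that this is at most $\frac1{16}$. With probability at least $\frac78$, at least half of the indices $m$ in question are then good.

By symmetry $\pi_R(\pm Y_R\ge q_R)\ge\frac14$. For good $m$, Jensen's inequality shows that each of the events $\pm Y_R(\xi_m)\ge q_R$ has conditional probability at least $c_2=\e^{-4M}/(4M)$. Hence no interval of length $q_R$ carries conditional probability more than $1-c_2$ for $Y_R(\xi_m)$.

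The Kolmogorov--Rogozin inequality \cite{Ro61} states that, for independent $Z_i$ and $0<q\le b$,
\[
\sup_x\mathrm P\Big(\sum_iZ_i\in[x,x+b]\Big)\le C\,\frac bq\Big(\sum_i\big(1-\sup_x\mathrm P(Z_i\in[x,x+q])\big)\Big)^{-1/2}.
\]
We apply it conditionally, with $q=q_R$ and $b=2c_1\sqrt Nq_R$. For $c_1$ small and $N$ large it gives $\nu_N(|Y_{NR}|\le c_1\sqrt Nq_R)\le\frac18+\frac18$. By Lemma \ref{markov}, the same event has $\pi_{NR}$-probability at most $\frac38$. This proves \eqref{lower}.

{\bf Step 4: conclusion.} Fix $N=2^m\ge\max(N_0,N_1)$ so large that $C_1N^{-1/2}\le\frac12N^{-1/4}$ and $c_1\sqrt N\ge N^{2/5}$. Iterating \eqref{lower} from a large power of $N$ gives
\begin{equation}\label{crude}
x_{mj}\ge cN^{-j/5}\qquad\text{for all large }j,
\end{equation}
with $c>0$ depending on $\mathbf n$. By \eqref{double} and \eqref{upper}, there is $k_1$ such that for $k\ge k_1$
\begin{equation}\label{rec}
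C_1|s_{k+1}-s_k|\le\eta_kx_k,\qquad x_{k+m}\le C_1s_k+\tfrac12N^{-1/4}x_k,
\end{equation}
where $\eta_k=C\eps_{2^k}$ and $\sum_{k\ge k_1}\eta_k\le\frac12N^{-1/4}$. It follows that
\[
x_{k+m}\le C_1s_{k_1}+N^{-1/4}\max_{j\le k}x_j\qquad(k\ge k_1).
\]
So $(x_k)$ is bounded, and by \eqref{rec} $s_k$ converges to some $s(\mathbf n)\in[0,\infty)$.

Suppose that $s(\mathbf n)=0$, and put $y_k=\sup_{j\ge k}x_j$. Summing the first inequality of \eqref{rec} from $k$ to infinity gives $C_1s_k\le\frac12N^{-1/4}y_k$. The second then gives $y_{k+m}\le N^{-1/4}y_k$ for $k\ge k_1$. Thus $x_{mj}=O(N^{-j/4})$, which contradicts \eqref{crude}.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}
{\bf Step 1: tightness.} We show that
\begin{equation}\label{fourth}
\|X_{s,t}\|_{L^4(\Q_I)}\le C\sqrt{t-s}\qquad\text{for all }[s,t]\subset I .
\end{equation}
Suppose first that $[s,t]$ is a block of length $R=2^k$. Remove the pairs crossing its two endpoints. By Lemma \ref{compare}, the law of the block has a density with respect to $\pi_R$ of $L^2$ norm at most $\e^{4G}$. Now \eqref{fourth} follows from the Cauchy--Schwarz inequality and Proposition \ref{variance}, applied to the coordinate vectors. If $[s,t]$ lies in one cell, we decouple that cell in the same way and use the second bound of Proposition \ref{energy}.

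A general interval is a union of at most two pieces of cells and of blocks with distinct dyadic lengths. Minkowski's inequality therefore gives \eqref{fourth}, and Kolmogorov's criterion gives tightness.

{\bf Step 2: finite-dimensional distributions.} Since $\tau(R)\to0$, we can choose powers of two $R=R(T)\to\infty$ such that $N=\lfloor T/R\rfloor\to\infty$ and $N\tau(R)\to0$. By Lemma \ref{markov} we may replace $\Q_{I_T}$, on the $N$ blocks of $[0,NR]$, by a chain $\nu_N$.

Fix $0=t_0<\dots<t_k=1$, unit vectors $\mathbf n_l$ and real numbers $b_l$. By \eqref{fourth} we may replace each time $t_lT$ by $\lfloor t_lN\rfloor R$. Apply Lemma \ref{twist}(a) with $Y_l=\mathbf n_l\cdot X_{0,R}$, $z_l=\mathrm ib_l/\sqrt T$ and $N_l=\lfloor t_lN\rfloor-\lfloor t_{l-1}N\rfloor$. By Proposition \ref{variance} we can take $a=O(\sqrt R)$. Thus $a|z_l|\to0$ and
\[
N_lL_{Y_l}(z_l)=-\frac{b_l^2N_l\,v(K_R,Y_l)}{2T}+O\Big(\frac1N\Big)\ \longrightarrow\ -\frac12b_l^2(t_l-t_{l-1})\,s(\mathbf n_l).
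\]
So the rescaled increments are asymptotically independent, and their one-dimensional projections are asymptotically Gaussian. By \eqref{fourth} second moments converge as well. Hence $s(\mathbf n)=\lim T^{-1}\Q_{I_T}[(\mathbf n\cdot X_{0,T})^2]$ has the form $\mathbf n\cdot\Sigma\mathbf n$, and $\Sigma>0$ by Proposition \ref{variance}. For radial $H$, rotation invariance gives $\Sigma=\sigma^2\mathbf I$.

Finally, by part (i) we can choose $I_T$ so that $\Q_{I_T}$ is within $1/T$ of $\Q$, or of $\Q^+$, on $\cF_{[0,T]}$. The bound \eqref{fourth} passes to these limits, so the statement holds for them too.\qed

\subsection{Proof of Theorem \ref{sharp}}
If $\int tg<\infty$, Assumption \ref{B} holds with $H_1=0$, $m=1$ and $\gamma=Cg$, since $H(t,\cdot)$ is quasi-concave. Assume from now on that $\int tg=\infty$. We use the Gaussian mixture representation of \cite{MV20} and a comparison with a Poisson process, as was done for the polaron in \cite{BP23}.

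{\bf Step 1: a resistor network.} Let $\mu$ first be finite. On triples $p=(s,t,u)$ with $0\le s<t\le T$ put
\[
\Lambda(\d p)=g(t-s)\,\d s\,\d t\,\mu(\d u),\qquad\phi_p=\exp\Big\{-\frac{u|X_{s,t}|^2}{2(t-s)}\Big\}.
\]
Expanding $\exp\int\phi_p\,\Lambda(\d p)$ gives $\Q_{[0,T]}=\int\Gamma(\d\eta)\,P_\eta$. Here $\eta$ is a finite set of triples and $P_\eta\propto\prod_{p\in\eta}\phi_p\,\P$. The law $\Gamma$ has density proportional to $\E\prod_{p\in\eta}\phi_p$ with respect to the Poisson process of intensity $\Lambda$.

The measure $P_\eta$ is Gaussian with independent coordinates. Each coordinate is the free field of the network formed by the wire $[0,T]$, of unit resistance per length, and a resistor $(t-s)/u$ between $s$ and $t$ for each $p\in\eta$. So each coordinate of $X_{s,t}$ has variance equal to the effective resistance $\mathcal R_\eta(s,t)\le t-s$. Adding a point $p$ to $\eta$ therefore multiplies the density of $\Gamma$ by
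\[
P_\eta[\phi_p]=\Big(1+\frac{u\,\mathcal R_\eta(s,t)}{t-s}\Big)^{-d/2}\ge(1+u)^{-d/2}.
\]
By \cite[Theorem 1.1]{GK97}, such a lower bound implies that $\Gamma$ stochastically dominates the Poisson process of intensity $(1+u)^{-d/2}\Lambda$.

Fix $0<u_0<u_1$ with $\mu[u_0,u_1]>0$. Effective resistance increases when resistors are removed or enlarged. Hence
\begin{equation}\label{res}
\Q_{[0,T]}[\,|X_{0,T}|^2]\le d\,r(T),
\end{equation}
where $r(T)$ is the expected resistance between $0$ and $T$ when resistors $(t-s)/u_0$ are placed in $[0,T]$ with Poisson intensity $\tilde g(t-s)\,\d s\,\d t$, and $\tilde g=\mu[u_0,u_1](1+u_1)^{-d/2}g$. For infinite $\mu$, restrict it to $[1/n,n]$ and let $n\to\infty$. Since $\e^{\mathscr H}\le1$, dominated convergence gives \eqref{res} again.

{\bf Step 2: the resistance is sublinear.} The function $r$ is subadditive and $r(T)\le T$, so $r(T)/T$ has a limit $r_*$. Suppose that $r_*>0$. Given a small $\eps>0$, choose $M$ with $r(M)\le(r_*+\eps)M$, and call a resistor \emph{short} if $t-s\le M$. Using only the short resistors inside an interval of length $\ell$, its expected resistance is at most $(r_*+\eps)\ell+M$.

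Choose $M'$ with $\int_{M/\eps}^{M'}t\tilde g(t)\,\d t=1$, and call a resistor \emph{long} if $t-s\in[M/\eps,M']$. Keep a long resistor only if its interval meets that of no longer long resistor. The kept intervals are almost surely disjoint. For a given interval of length $\ell$, the expected number of longer ones meeting it is at most $\int_\ell^{M'}(t+\ell)\tilde g(t)\,\d t\le2$. By the Mecke formula, the kept intervals have expected total length at least $\e^{-2}(T-M')$.

Condition on the long resistors, which are independent of the short ones, and put $r'=r_*+2\eps$. By the parallel law and Jensen's inequality, a kept interval of length $\ell$ has expected resistance at most $r'\ell/(1+u_0r')$. There are at most $1+\eps T/M$ gaps between kept intervals. The series law now gives, for small $\eps$,
\[
r(T)\le r'T+M-\Big(r_*+\eps-\frac{r'}{1+u_0r'}\Big)\e^{-2}(T-M').
\]
Divide by $T$, let $T\to\infty$ and then $\eps\to0$. We obtain $r_*\le r_*-\e^{-2}u_0r_*^2/(1+u_0r_*)$, a contradiction. So $r_*=0$, and \eqref{res} completes the proof.\qed

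\section{Proof of Proposition \ref{energy}}\label{sec:energy}

In this section $\kappa_r$ refers to $H_1$. Let $J$ lie to the left of $J'$, with $|J'|\le1$, and put
\[
V(J,J')=\int_J\d s\int_{J'}\d t\,|H_1(t-s,X_{s,t})| .
\]
Given the path up to a time $t_0\in J'$, the contribution of $t\in[t_0,t_0+r]$ has conditional expectation at most
\[
\beta(r):=\sup_{t_0\in J'}\int_J\kappa_r(t_0-s)\,\d s .
\]
We use Khasminskii's argument: write a power of the $t$-integral as an ordered multiple integral and apply the Markov property. Denoting by $\E'$ the conditional expectation given the past of $J'$, this gives
\begin{equation}\label{khas}
\E'[V(J,J')^n]\le n!\,\beta(1)^n,\qquad\E'[\e^{\lambda V(J,J')}]\le2^{\lceil1/r\rceil}\quad\text{if }0\le\lambda\beta(r)\le\tfrac12 .
\end{equation}
The second bound follows by applying the argument to consecutive pieces of $J'$ of length $r$. By Assumption \ref{A} and dominated convergence, $\int_0^\infty\kappa_r\to0$ as $r\to0$. So $V(J,J')$ has all exponential moments, uniformly in $J$ and $J'$.

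\subsection{The self-energy of a cell}\label{sec:diag}
We use the dyadic decomposition familiar from planar self-intersection local time \cite{LG94}. For the Nelson model, a renormalization by stochastic calculus is given in \cite{GHL14}.

\begin{lemma}\label{diag}
Let $|J|\le1$ and $|H'|\le|H_1|$. The centred energy of $J$ for the interaction $H'\1_{\{t>\delta\}}$ converges in $L^2(\P)$, as $\delta\downarrow0$, to a variable $\mathscr S_J(H')$ that is linear in $H'$. Moreover $\|\mathscr S_J(H')\|_2\le C\|H'\|$ and $\E\,\e^{\lambda\mathscr S_J(H')}\le C_\lambda$ for every real $\lambda$, uniformly in $J$ and $H'$.
\end{lemma}
\begin{proof}
Up to a null set, the triangle $\{s<t\}\subset J^2$ is a disjoint union of squares, with $2^{n-1}$ squares at level $n\ge1$. Each is the product of the two halves of a dyadic subinterval of $J$ of length $2^{1-n}|J|$. The energies of the squares at level $n$ are independent. Let $S_n$ be their centred sum, and put
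\[
\beta_n=\int_0^{2^{1-n}}\kappa_1(u)\,\d u,\qquad b_n=2^{n/2}\beta_n,\qquad\text{so that }\sum_nb_n\le C\|H_1\| .
\]
By \eqref{khas}, the energy $Z$ of one square satisfies $\E|Z|^p\le p!\,\beta_n^p$ for all $p\in\mathbb N$. Hence $\|S_n\|_2\le b_n$. The same bound holds with $\kappa_1$ computed from $H'$. So $\mathscr S_J(H')=\sum_nS_n$ converges in $L^2$ and has norm at most $C\|H'\|$. Since $\|H'\1_{\{t\le\delta\}}\|\to0$, it is the limit of the centred energies with cutoff.

For $|\lambda|\beta_n\le\frac14$ we have $\E\,\e^{\lambda(Z-\E Z)}\le1+\sum_{p\ge2}(2|\lambda|\beta_n)^p\le\e^{8\lambda^2\beta_n^2}$. Therefore $\E\,\e^{\pm S_n/(4b_n)}\le\e^{1/4}$, and by convexity
\[
\E\exp\Big\{\pm\frac{\sum_{n>N}S_n}{4\sum_{n>N}b_n}\Big\}\le\e^{1/4}.
\]
Given $\lambda$, choose $N$ with $8|\lambda|\sum_{n>N}b_n\le1$. The finitely many squares of level at most $N$ have all exponential moments by \eqref{khas}. H\"older's inequality completes the proof.
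\end{proof}

We define
\[
U_{ii}=\mathscr S_{C_i}(H_1)-\iint_{s,t\in C_i,\ s<t}\Phi(t-s,X_{s,t})\,\d s\,\d t .
\]
The $\Phi$-term is non-positive, and its moments are bounded uniformly in the cell. So $\E\,\e^{2U_{ii}}\le C$, and $\E\,\e^{U_{ii}}\ge c$ by Jensen's inequality. This is the second bound of Proposition \ref{energy}.

Now insert the cutoff $\1_{\{t-s>\delta\}}$ in the definition of $Q_I^\chi$, centring the diagonal $H_1$-terms. As $\delta\to0$ the exponents converge in probability, and their exponentials stay bounded in $L^2(\P)$. Hence the measures converge to $Q_I^\chi$ in total variation. In particular $\Q_I$ is well defined. If $\mathscr H_I$ converges absolutely, it differs from $\sum_{i\le j}U_{ij}$ by a constant, so we recover \eqref{Q}.

\subsection{Gaussian domination}
The following bound is of a known type, see \cite{FP78,BP22}.

\begin{lemma}\label{gauss}
Under Assumption \ref{B}, $Q_I^\chi[\cosh(\zeta\cdot X_{s,t})]\le\e^{|\zeta|^2(t-s)/2}$ for all $I$, $\chi$, $s<t$ and $\zeta\in\R^d$.
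\end{lemma}
\begin{proof}
By Fatou's lemma it suffices to treat the measure with a cutoff $\delta>0$. Its density is proportional to $\exp\{-\iint b(s',t')\Psi(t'-s',X_{s',t'})\,\d s'\,\d t'\}$, where $b\ge0$ is bounded and $\Psi(t,x)=H(t,0)-H(t,x)\ge0$. Sample the pairs $(s',t')$ independently and uniformly. By the law of large numbers and Fubini's theorem, this weight is a $\P$-almost sure limit of finite products
\[
F=\prod_l\e^{-b_l\Psi(t_l-s_l,X_{s_l,t_l})}\le1,\qquad b_l\ge0 .
\]
It remains to show that $\E[F\cosh(\zeta\cdot X_{s,t})]\le\e^{|\zeta|^2(t-s)/2}\,\E F$.

In the quasi-concave case, $F$ is a mixture of indicators of symmetric convex sets. Such sets are positively correlated under a centred Gaussian measure \cite{R14}, in particular with the slabs $\{|\zeta\cdot X_{s,t}|\le y\}$. This gives the bound.

In the positive definite case, Bochner's theorem writes $F$ as a mixture of functions $\e^{\mathrm iZ}$, with $Z$ linear in the increments. For these, $|\E\,\e^{\pm\zeta\cdot X_{s,t}+\mathrm iZ}|=\e^{|\zeta|^2(t-s)/2}\,\E\,\e^{\mathrm iZ}$, and the bound follows again.
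\end{proof}

\subsection{Concluding the proof of Proposition \ref{energy}}
Put $V_{ij}=V(C_i,C_j)$ and $W_{ij}=\int_{C_i}\int_{C_j}\Phi(t-s,X_{s,t})\,\d t\,\d s$. Then
\[
-V_{ij}-W_{ij}\le U_{ij}\le V_{ij}.
\]
Under Assumption \ref{A}, $W_{ij}=0$. Under Assumption \ref{B}, Lemma \ref{gauss} and Minkowski's inequality give
\begin{equation}\label{W}
\|W_{ij}\|_{L^8(Q_I^\chi)}\le w'_{j-i},\qquad w_n'=C\int_{n-1}^{n+1}\gamma(t)\,\d t,\qquad\sum_nnw_n'<\infty .
\end{equation}
It remains to bound $V_{ij}$.

Since $\|H_1\|<\infty$, we can choose $p_n>0$ with $\bar p:=\sum_n(n+1)p_n<\infty$ and $\int_{n-1}^{n+1}\kappa_1=o(p_n)$ as $n\to\infty$. Then $\sup_np_n^{-1}\int_{n-1}^{n+1}\kappa_r\to0$ as $r\to0$. By \eqref{khas}, for every $\lambda>0$ and all $i<j$,
\begin{equation}\label{free}
\E\big[\e^{\lambda V_{ij}/p_{j-i}}\,\big|\,\cF_{(-\infty,j]}\big]\le C_\lambda .
\end{equation}
Fix $\lambda=32\bar p$ and a bounded interval $I$, and put
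\[
M=\sup_\chi\max_{i<j}Q_I^\chi\big[\e^{\lambda V_{ij}/p_{j-i}}\big]\ge1 .
\]
This is finite: $I$ has finitely many cells, so the densities $\d Q_I^\chi/\d\P$ are bounded in $L^2(\P)$ uniformly in $\chi$. We show that $M$ is bounded uniformly in $I$.

Fix $\chi$ and $i<j$. Let $\cA$ be the set of pairs $k<l$ with $k\le j\le l$, and let $Q'$ be the measure obtained by setting $\chi$ to zero on $\cA$. Put
\[
D=\sum_\cA\chi_{kl}U_{kl},\qquad V=\sum_\cA V_{kl},\qquad\text{so that }\d Q_I^\chi=\frac{\e^D\,\d Q'}{Q'[\e^D]}\text{ and }D\le8V .
\]
The measure $Q'$ is among those in the definition of $M$, and $\sum_\cA p_{l-k}\le\bar p$. H\"older's inequality therefore gives
\[
Q'[\e^{16V}]\le M^{16\bar p/\lambda}=M^{1/2}.
\]
In particular $Q'[8V]\le\frac14\log M$. Together with \eqref{W} and Jensen's inequality, this yields
\[
Q'[\e^D]\ge\e^{Q'[D]}\ge cM^{-1/4}.
\]
Under $Q'$, the increments in the cell $C_j$ are independent of the past. Their density with respect to Wiener measure is proportional to $\e^{U_{jj}}$, hence bounded in $L^2$. So \eqref{free} and the conditional Cauchy--Schwarz inequality give $Q'[\e^{2\lambda V_{ij}/p_{j-i}}]\le C$. Combining the three estimates,
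\[
Q_I^\chi\big[\e^{\lambda V_{ij}/p_{j-i}}\big]\le\frac{Q'[\e^{2\lambda V_{ij}/p_{j-i}}]^{1/2}\;Q'[\e^{16V}]^{1/2}}{Q'[\e^D]}\le CM^{1/2}.
\]
Taking the supremum gives $M\le CM^{1/2}$, so $M\le C^2$, with $C$ independent of $I$. Hence $\|V_{ij}\|_{L^8(Q_I^\chi)}\le Cp_{j-i}$, and Proposition \ref{energy} holds with $w_n=Cp_n+w_n'$.\qed

\end{document}
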